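\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}_\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Entropy inequalities for Barenblatt densities\\ and the large-time behavior of porous medium flows\\ with nonlinear nonlocal pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal porous medium equation $\partial_tu=\nabla\cdot(u\nabla^{\alpha-1}u^{m-1})$ of Biler, Imbert and Karch. Its explicit Barenblatt solutions were known to attract general solutions only for $m=2$, when the pressure is linear and the equation is a gradient flow. We prove that they attract every energy solution, in any dimension $d$, whenever $m>3/2$ and $d(m-1)+\alpha>1$. No moment of the initial measure is needed. For compactly supported data we obtain an algebraic rate, which implies the uniqueness of the source-type solution. The proof carries over the fractional score used by Toscani for stable laws. The production of each entropy in a natural family is a scalar product of a classical and a fractional relative score, and we bound it from below by means of an explicit kernel.
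\end{abstract}

\noindent{\bf Keywords.} Nonlocal porous medium equation; Barenblatt solutions; Fractional score; Fisher information; Relative entropy; Large-time behavior.

\section{Introduction}

Let $u(x,t)$, $x\in\R^d$, $t>0$, be a probability density which evolves according to the nonlocal porous medium equation
\begin{equation}\label{eq}
\partial_tu=\nabla\cdot\left(u\,\nabla^{\alpha-1}u^{m-1}\right),
\end{equation}
where $0<\alpha<2$, $m>1$, and $\nabla^{\alpha-1}=\nabla(-\Delta)^{\alpha/2-1}$ is the fractional gradient. Any finite mass reduces to mass one by scaling. Set
\[
n=m-1,\quad a=\frac\alpha2,\quad b=\frac an,\quad \lambda=\frac1{dn+\alpha},\quad
\kappa=\frac{2^\alpha\,\Gamma(1+a)\Gamma(\frac d2+a)}{d\,\Gamma(\frac d2)}.
\]
Biler, Imbert and Karch \cite{BIK} discovered that \eqref{eq} has the self-similar solution
\begin{equation}\label{bar}
U(x,t)=R(t)^{-d}\,\omega_{k_*}\!\left(\frac x{R(t)}\right),\qquad R(t)=\left(\frac{\kappa t}\lambda\right)^\lambda.
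\end{equation}
Here $\omega_k(x)=(k-|x|^2)_+^b$ is the Barenblatt profile of level $k>0$, and $k_*$ is the level for which the mass is one. They also constructed weak solutions for general data, whose Lebesgue norms decay with the same powers of $t$ as those of $U$. The natural question is whether these solutions approach $U$ for large times, as they do in the local case $\alpha=2$.

For $m=2$ the answer is known. Convergence was proven by Biler, Karch and Monneau \cite{BKM} on the line, and by Caffarelli and V\'azquez \cite{CV2} in all dimensions. A rate in one dimension is due to Carrillo, Huang, Santos and V\'azquez \cite{CHSV}. These results depend on the linearity of the pressure. It provides a comparison principle for the primitive of $u$ when $d=1$, and it makes \eqref{eq} the Wasserstein gradient flow of a Riesz energy \cite{LMS}. The one-dimensional results of \cite{STV} allow a nonlinear mobility, but again require a linear pressure.

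For $m\ne2$ both tools are lost, and the comparison between solutions can fail already when $m=2$ \cite{CV1}. The available theory consists of existence and decay estimates \cite{BIK,DD}, finite speed of propagation \cite{Imb}, and H\"older regularity \cite{ITV}. To our knowledge, convergence to $U$ has remained open for every $m\neq2$, even on the line.

In this paper we prove it under the conditions
\begin{equation}\label{hyp}
m>\frac32,\qquad d(m-1)+\alpha>1.
\end{equation}
The second condition is already required by the existence theorem of \cite{BIK}, and follows from the first unless $d=1$ and $\alpha<1/2$. The range \eqref{hyp} contains all $m\ge2$. When $\alpha\ge4/3$, it contains all the exponents for which solutions were constructed in \cite{BIK}. We show that every energy solution, as defined in Section \ref{scores}, satisfies
\[
\lim_{t\to\infty}\|u(t)-U(t)\|_{L^1}=0.
\]
If the initial measure is supported in $\{|x|\le\rho_0\}$, we show in addition that
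\[
\|u(t)-U(t)\|_{L^1}\le C\left(\frac{\rho_0}{R(t)}\right)^{\nu},
\]
with $C$ and $\nu>0$ independent of $\rho_0$. In particular, $U$ is the only energy solution issuing from the Dirac mass.

The idea comes from the central limit theorem for stable laws. Toscani \cite{To1,To2} replaced the derivative in the score $f'/f$ by a fractional derivative, chosen so that the stable density has a linear score. In \cite{To2} he read the fractional Fokker--Planck equation as a continuity equation driven by the relative fractional score. The production of the ordinary, local, relative entropy is then the scalar product of the classical and the fractional relative scores. A related identity was found by Johnson \cite{Joh}. No gradient flow structure enters this computation, and this is what makes it suitable for \eqref{eq}. Indeed, on the support of a Barenblatt profile $f$, both $\nabla f^{1/b}$ and $\nabla^{\alpha-1}f^{n}$ are linear in $x$.

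For stable laws the sign of the scalar product follows from Jensen's inequality, because the solution is a convolution. Here a substitute is needed. We represent the scalar product through the kernel
\begin{equation}\label{ker}
\mK_k(x,y)=\kappa_0\,\frac{(2m-3)(k-|x|^2)+(k-|y|^2)+|x-y|^2}{|x-y|^{d+\alpha}},
\end{equation}
where $\kappa_0>0$ is a constant. When $m>3/2$, this kernel is positive for $x$ and $y$ in the support of $\omega_k$. It changes sign when $y$ lies outside the support, and the main work is to control this exterior contribution. The positivity is then used, in the spirit of Doeblin's argument for Markov chains, to push the solution below profiles of smaller and smaller mass.

Section \ref{scores} introduces the scores and the entropies. The lower bound on the entropy production is the object of Section \ref{ineq}, and the convergence theorems are derived from it in Section \ref{conv}. The Appendix contains the facts we use on fractional gradients, a chain rule for weak solutions, and the verification that the solutions of \cite{BIK} with bounded data are energy solutions.

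\section{Scores and relative entropies}\label{scores}

From now on \eqref{hyp} is assumed. We write $\langle\cdot,\cdot\rangle_a$ and $\|\cdot\|_a$ for the scalar product and the norm of $\dot H^a(\R^d)$, and we put
\[
\mD=\kappa^{-1}\nabla^{\alpha-1},\qquad p_k(x)=(k-|x|^2)_+.
\]
Thus $\omega_k=p_k^b$ and $\omega_k^n=p_k^a$. The identity behind \eqref{bar}, which goes back to Getoor \cite{Get} (see \cite[Section 4]{BIK}), is
\begin{equation}\label{getoor}
\mD\,\omega_k^n(x)=-x\qquad\text{for }|x|^2\le k.
\end{equation}
It holds up to the boundary by continuity, since $\omega_k^n$ is H\"older continuous of order $a>\alpha-1$.

By an \emph{energy solution} we mean a weakly continuous family $u(t)$, $t>0$, of probability densities which solves \eqref{eq} in the sense of distributions, and satisfies
\begin{equation}\label{class}
\sup_{t>0}\,t^{d\lambda}\|u(t)\|_{L^\infty}<\infty,\qquad u^{n}\in L^2_{loc}\big((0,\infty);H^a_{loc}(\R^d)\big).
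\end{equation}
We also require that $u(t)$ converge weakly, as $t\to0$, to a probability measure $u_0$. Uniqueness of such solutions is not needed.

The change of variables $u(x,t)=R^{-d}v(x/R,\tau)$, with $R=R(t)=e^\tau$, leads to the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_\tau v=\nabla\cdot\left(v\,(\mD v^n+x)\right),\qquad \tau\in\R.
\end{equation}
By \eqref{class} there is a constant $P$ such that $v^{1/b}\le P$ at all times. The letters $C$ and $\gamma$ denote positive constants, large and small respectively, which may change from line to line and depend only on $d,\alpha,m$ and $P$.

To a density $f$ we associate the functions
\[
p=f^{1/b},\qquad w=f^n=p^a,\qquad \xi=p+|x|^2,\qquad S=\mD w+x.
\]
We call $\nabla\xi$ the \emph{relative score} of $f$, and $S$ its \emph{relative fractional score}. If $f=\omega_k$, both vanish on $\{f>0\}$.

Since the profiles are compactly supported, we compare $f$ with all of them at once. Let $A_k=\{x:|x|^2<k<\xi(x)\}$, and define a measure on $(0,\infty)$ by
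\begin{equation}\label{mu}
d\mu_f(k)=\left(\int_{A_k}b\,p_k^{b-1}\,dx\right)dk.
\end{equation}
The substitution $z=\omega_k(x)$ gives
\begin{equation}\label{ent}
\int\Psi\,d\mu_f=\int_{\R^d}\int_0^{f(x)}\Psi\big(z^{1/b}+|x|^2\big)\,dz\,dx.
\end{equation}
Hence $\mu_f$ has the same mass as $f$, the map $f\mapsto\mu_f$ is continuous from $L^1$ to total variation, and
\[
\mu_f(k,\infty)=\int_{\R^d}(f-\omega_k)_+\,dx.
\]
For $\Psi(k)=k$, the functional \eqref{ent} is the Newman--Ralston entropy of a local porous medium equation \cite{CT}. In general it is a superposition of Kruzhkov entropies adapted to a family of steady states, a device known for conservation laws \cite{AP}. For $c\ge k_*$ we shall use the relative entropy
\begin{equation}\label{H}
H_c(f)=\int_c^\infty\big(1-e^{1-k/c}\big)\,d\mu_f(k),
\end{equation}
whose integrand has the derivative $\chi_c(k)=c^{-1}e^{1-k/c}$. This entropy is always finite, and it vanishes if and only if $f\le\omega_c$.

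Let $f$ be a probability density, let $k_*\le c\le C$, and let $0<\rho\le1$. Then
\begin{equation}\label{cheb}
\mu_f(c+\rho,\infty)\le \frac C\rho\,H_c(f),\qquad \mu_f(c,c+\rho)\le\int(\omega_{c+\rho}-\omega_c)\,dx\le C\rho.
\end{equation}
Choosing $\rho=H_c(f)^{1/2}$, and noting that $\|f-\omega_{k_*}\|_{L^1}=2\mu_f(k_*,\infty)$, we obtain two inequalities of Csisz\'ar--Kullback type,
\begin{equation}\label{CK}
\mu_f(c,\infty)\le CH_c(f)^{1/2},\qquad \|f-\omega_{k_*}\|_{L^1}\le C\big(c-k_*+H_c(f)^{1/2}\big).
\end{equation}

The production of \eqref{ent} along \eqref{FP}, with $\psi=\Psi'\in C_c^\infty(0,\infty)$, is the \emph{mixed Fisher information}
\begin{equation}\label{mixed}
\bar I_\psi(f)=\int_{\R^d}\psi(\xi)\,\nabla\xi\cdot S\,f\,dx.
\end{equation}
This is the counterpart of the entropy production in \cite[Section 3]{To2}. To define it for nonsmooth densities, observe that $f\psi(\xi)\nabla\xi=\nabla Q+Y$, where
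\[
Q=\int_0^{p(x)}s^b\,\psi(s+|x|^2)\,ds,\qquad Y=2x\int_0^{f(x)}\psi\big(z^{1/b}+|x|^2\big)\,dz.
\]
Both functions have compact support, and $Q$ is a Lipschitz function of $w$ and $x$. If $f\in L^1\cap L^\infty$ and $w\in H^a_{loc}$, then $\nabla Q\in H^{a-1}$, while $S\in H^{1-a}_{loc}$ (see the Appendix). We can therefore set
\begin{equation}\label{weakI}
\bar I_\psi(f)=\langle\nabla Q,S\rangle+\int_{\R^d} Y\cdot S\,dx.
\end{equation}
The following identities are proven in the Appendix.

\begin{lem}\label{chain}
Let $v$ be a rescaled energy solution, and let $\tau_1<\tau_2$.

{\rm (i)} If $\Psi(k,\tau)$ is smooth and $\psi=\partial_k\Psi$ vanishes for $k$ outside a compact subset of $(0,\infty)$, then
\[
\left[\int\Psi\,d\mu_{v}\right]_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\left(\int\partial_\tau\Psi\,d\mu_v-\bar I_\psi(v)\right)d\tau.
\]

{\rm (ii)} If $q\ge n>1$ and $v$ vanishes outside a fixed ball for $\tau_1\le\tau\le\tau_2$, then
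\[
\left[\int v^q\,dx\right]_{\tau_1}^{\tau_2}=(q-1)\int_{\tau_1}^{\tau_2}\left(d\int v^q\,dx-\frac1\kappa\langle v^q,v^n\rangle_a\right)d\tau.
\]
\end{lem}

\section{Entropy production inequalities}\label{ineq}

We now look for a lower bound on \eqref{mixed}. At first $f$ is smooth and strictly positive, with $p\le P$ and mass at most $2$. We write $r=|x-y|$, and we use the representation
\begin{equation}\label{sing}
\mD g(x)=\kappa_0\int_{\R^d}\big(g(y)-g(x)\big)\frac{y-x}{r^{d+\alpha}}\,dy,
\end{equation}
in which the integral is a limit over large balls centered at $x$. This fixes the constant $\kappa_0>0$ in \eqref{ker}.

For $|x|^2<k$ the numerator in \eqref{ker} equals $2np_k(x)+2x\cdot(x-y)$. Since $\alpha=2nb$, differentiation gives
\begin{equation}\label{div}
\nabla_x\cdot\left(\kappa_0\,\omega_k(x)\frac{y-x}{r^{d+\alpha}}\right)=b\,p_k(x)^{b-1}\,\mK_k(x,y).
\end{equation}
As $\omega_k$ vanishes on the sphere $|x|^2=k$, it follows that
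\begin{equation}\label{zero}
\int_{|x|^2<k}p_k(x)^{b-1}\mK_k(x,y)\,dx=0\qquad\text{if }|y|^2>k.
\end{equation}

\begin{lem}\label{rep}
Let $N_k=\{\xi<k\}$ and $h=w-\omega_k^n$. Then $\bar I_\psi(f)=\int\psi(k)J(k)\,dk$, where
\[
J(k)=\int_{A_k}b\,p_k^{b-1}\int\mK_k(x,y)h_-(y)\,dy\,dx+\int_{N_k}b\,p_k^{b-1}\int\mK_k(x,y)h_+(y)\,dy\,dx.
\]
\end{lem}

\begin{proof}
By Sard's theorem, $N_k$ has smooth boundary $\{\xi=k\}$ for almost every $k$. Its closure lies in the open ball $\{|x|^2<k\}$, because $p>0$. On $\partial N_k$ we have $f=\omega_k$, and $S=\mD h$ by \eqref{getoor}. The coarea formula thus gives $\bar I_\psi(f)=\int\psi J\,dk$ with
\[
J(k)=\int_{\partial N_k}\omega_k\,\mD h_+\cdot{\bf n}-\int_{\partial N_k}\omega_k\,\mD h_-\cdot{\bf n},
\]
where ${\bf n}$ is the outer normal to $N_k$.

Note that $N_k=\{h<0\}$. The functions $h_\pm$ are Lipschitz near $\overline{N_k}$, so that $\mD h_\pm$ are continuous across $\partial N_k$. Since $h_+$ vanishes on $N_k$, we can differentiate \eqref{sing} for $h_+$ under the integral sign there. The same is true of $h_-$ on $A_k$. Near $\partial N_k$ the resulting integrals $\int|\mK_k|h_\pm\,dy$ are $O({\rm dist}(x,\partial N_k)^{-a})$, by the Lipschitz bound and because $\alpha-1<a$. They are therefore integrable in $x$.

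We apply the divergence theorem to the first term in $N_k$, and to the second in $A_k$. The outer boundary of $A_k$ gives no contribution, since $\omega_k=0$ there. Formula \eqref{div} concludes the proof.
\end{proof}

Let $F_k=\{y:|y|^2>k+p(y)\}$. On this set $h_+=w$, and by \eqref{zero} its contribution can be moved from $N_k$ to $A_k$. We obtain
\begin{equation}\label{split}
J(k)=\int_{A_k}b\,p_k^{b-1}\big(J_1(x,k)-J_2(x,k)\big)\,dx+J_3(k),
\end{equation}
where
\[
J_1=\int\mK_k\,h_-\,dy,\qquad J_2=\int_{F_k}\mK_k\,w\,dy,\qquad
J_3=\int_{N_k}b\,p_k^{b-1}\int_{\R^d\setminus F_k}\mK_k\,h_+\,dy\,dx.
\]
We estimate the three terms in turn. Put
\[
\bar n=\min\{n,1\},\qquad \theta=\min\left\{a,\ \frac{1-a}2,\ \frac{\bar n(1-a)}{a+d\bar n}\right\}.
\]
We fix $c\ge k_*$, consider levels $k>c$, and suppose that
\begin{equation}\label{psi}
\psi\in C_c^\infty(c,\infty),\qquad 0\le\psi\le\chi_c,\qquad \psi'\ge-3\chi_c/c.
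\end{equation}

\medskip\noindent\emph{The interior term.} Let $|x|^2<k$ and $|y|^2<k$, so that $r\le2\sqrt k$. The numerator in \eqref{ker} is at least $r^2$. If $d=1$, it is also at least $\gamma(k-xy)\ge\gamma\sqrt k\,r$. Using the first bound when $d\ge2$ and the second when $d=1$, we find $\mK_k\ge\gamma k^{1-(d+\alpha)/2}$. Hence
\begin{equation}\label{gain1}
J_1(x,k)\ge\gamma\,k^{1-(d+\alpha)/2}\,D_k(f),\qquad D_k(f):=\int_{\R^d}(\omega_k^n-f^n)_+\,dy.
\end{equation}
For high levels we need a second bound, with the exact leading constant:
\begin{equation}\label{gain2}
J_1(x,k)\ge2k-Ck^{1-\theta}\qquad\text{for }x\in A_k.
\end{equation}
Since $J_1\ge0$, it is enough to prove it when $\eta=P/k\le1/4$. By scaling, and since $w\le P^a$,
\[
J_1(x,k)\ge k\int\mK_1(x',y)\big(p_1(y)^a-\eta^a\big)_+\,dy,\qquad x'=x/\sqrt k.
\]
The condition $x\in A_k$ gives $1-|x'|^2\le\eta$. Thus $\bar x=x'/|x'|$ satisfies $|x'-\bar x|\le\eta$, and by \eqref{ker}
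\[
\mK_1(x',y)\ge(1-C\sqrt\eta)_+\,\mK_1(\bar x,y)\qquad\text{if }|y|<1,\quad|y-\bar x|\ge\sqrt\eta.
\]
Now $\mK_1(\bar x,y)=2\kappa_0\,\bar x\cdot(\bar x-y)|\bar x-y|^{-d-\alpha}$, so that \eqref{getoor} and \eqref{sing} yield
\[
\int\mK_1(\bar x,y)\,p_1(y)^a\,dy=2.
\]
Since $p_1(y)\le2|y-\bar x|$, the ball $|y-\bar x|<\sqrt\eta$ contributes at most $C\eta^{(1-a)/2}$ to this integral. Finally, $(p_1^a-\eta^a)_+\ge p_1^a-\eta^\theta p_1^{a-\theta}$, and $\mK_1(\bar x,\cdot)\,p_1^{a-\theta}$ is integrable on the unit ball because $\theta<1-a$. This gives \eqref{gain2}.

\medskip\noindent\emph{The far exterior term.} Let $|x|^2<k$ and $y\in F_k$. Then $p_k(x)\le2\sqrt k\,r$, and so $|\mK_k|\le C\sqrt k\,r^{1-d-\alpha}$. If $r\le1$, the definition of $F_k$ gives in addition
\[
w(y)\le(|y|^2-|x|^2)^a\le C(\sqrt k\,r)^a.
\]
We use this bound for $r<\rho$, where $0<\rho\le1$. For $r>\rho$ we apply inequality \eqref{tail} of the Appendix to the restriction of $f$ to $\{|y|^2>k\}$, whose mass is at most $\mu_f(c,\infty)$. It follows that
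\[
|J_2|\le Ck^{(1+a)/2}\left(\rho^{1-a}+\rho^{1-\alpha-d\bar n}\mu_f(c,\infty)^{\bar n}\right).
\]
The choice $\rho^{a+d\bar n}=(\mu_f(c,\infty)/2)^{\bar n}$ gives
\begin{equation}\label{far}
|J_2(x,k)|\le Ck^{1-\theta}\mu_f(c,\infty)^\theta.
\end{equation}

\medskip\noindent\emph{The remaining term.} Here we integrate over the levels first. We have $\int\psi J_3\,dk=\kappa_0\iint T(x,y)\,r^{-d-\alpha}\,dx\,dy$, where, with $\delta=|y|^2-|x|^2$ and $s=k-|x|^2$,
\[
T(x,y)=\int_{s>\max\{p(x),\,\delta-p(y)\}}\psi(|x|^2+s)\,b\,s^{b-1}\,(2ns-\delta+r^2)\,\big(w(y)-(s-\delta)_+^a\big)_+\,ds.
\]
The integrand can be negative only if $2ns<\delta$. Since $2n>1$, this forces
\begin{equation}\label{bad}
|y|^2>c,\qquad p(x)<\delta<\frac{2n}{2n-1}\,p(y).
\end{equation}
In particular the negative part lives on a bounded set away from the diagonal, which justifies the change in the order of integration.

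If \eqref{bad} fails, then $T\ge0$. Suppose that it holds. The negative part of the integrand contributes at most $w(y)\delta^{b+1}\psi^*$ in absolute value, where $\psi^*$ is the maximum of $\psi$ on $[|x|^2,|y|^2]$. Define $L>1$ by $(2n-1)(L^b-1)=2$. On $[|x|^2,|x|^2+L\delta]$ the function $\chi_c$ is comparable to $\chi_c(|y|^2)$, because $\delta\le C$ and $c\ge k_*$. There are two cases.

If $L\delta>2^{-1/a}p(y)$, we simply use $\psi^*\le C\chi_c(|y|^2)\,\delta/p(y)$.

If $L\delta\le2^{-1/a}p(y)$, we keep the positive contribution of the interval $\delta<s<L\delta$, which lies in the range of integration by \eqref{bad}. On this interval the last factor of the integrand is at least $w(y)/2$, and $2ns-\delta\ge(2n-1)\delta$. By the choice of $L$, the contribution is at least $w(y)\delta^{b+1}\psi_*$, where $\psi_*$ is the minimum of $\psi$ on $[|y|^2,|x|^2+L\delta]$. The last condition in \eqref{psi} gives
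\[
\psi^*-\psi_*\le C\chi_c(|y|^2)\,\delta\le C\chi_c(|y|^2)\,\delta/p(y).
\]

In both cases
\[
T(x,y)\ge-C\chi_c(|y|^2)\,p(y)^{a-1}\delta^{b+2},\qquad 0<\delta\le\min\{2|y|r,\,Cp(y)\}.
\]
Since $\int\min\{2|y|r,Cp(y)\}^{b+2}r^{-d-\alpha}\,dx\le C|y|^\alpha p(y)^{b+2-\alpha}$, we arrive at
\[
\int\psi J_3\,dk\ge-C\int_{|y|^2>c}\chi_c(|y|^2)\,|y|^\alpha\,p(y)^{b+1-a}\,dy.
\]
Write $p(y)^{b+1-a}=(b+1-a)\int_{|y|^2}^{\xi(y)}p_k(y)^{b-1}p_k(y)^{1-a}\,dk$. In this integral $|y|^\alpha\le k^a$, $\chi_c(|y|^2)\le C\chi_c(k)$, and $p_k(y)\le\min\{k-c,P\}$. By \eqref{mu},
\begin{equation}\label{near}
\int\psi J_3\,dk\ge-C\int_c^\infty\chi_c(k)\,k^a\min\{k-c,1\}^{1-a}\,d\mu_f(k).
\end{equation}

\medskip
The estimates \eqref{gain1}, \eqref{gain2}, \eqref{far} and \eqref{near} lead us to define
\begin{align*}
G_f(k)&=\max\left\{\gamma\,k^{1-(d+\alpha)/2}D_k(f),\ 2k-Ck^{1-\theta}\right\},\\
E_{f,c}(k)&=Ck^{1-\theta}\big(\min\{k-c,1\}+\mu_f(c,\infty)\big)^\theta.
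\end{align*}

\begin{thm}\label{prod}
Let $f$ be a probability density with $f^{1/b}\le P$ and $f^n\in H^a_{loc}$. If $c\ge k_*$ and $\psi$ satisfies \eqref{psi}, then
\begin{equation}\label{main-ineq}
\bar I_\psi(f)\ge\int_c^\infty\big(\psi\,G_f-\chi_c\,E_{f,c}\big)\,d\mu_f.
\end{equation}
\end{thm}

\begin{proof}
For smooth positive functions the inequality follows by inserting the four estimates into \eqref{split}. In general, multiply $w$ by a cut-off equal to one on $\{|x|\le j\}$, mollify at scale $\eps_j$, and add $\eps_je^{-|x|^2}$. Call the result $w_j$. If $\eps_j\to0$ fast enough, then $w_j\to w$ in $H^a_{loc}$, and $f_j=w_j^{1/n}\to f$ in $L^1$ with $f_j^{1/b}\le P+1$.

The relative fractional scores converge in $H^{1-a}_{loc}$ (see the Appendix). The functions $Q_j$ are bounded in $H^a$, and hence converge weakly, while $Y_j$ converges in $L^2$. By \eqref{weakI}, $\bar I_\psi(f_j)\to\bar I_\psi(f)$. On the right-hand side of \eqref{main-ineq}, the integrands are uniformly bounded and converge pointwise, and $\mu_{f_j}\to\mu_f$ in total variation.
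\end{proof}

\begin{cor}\label{flow}
Let $v$ be a rescaled energy solution, and let $c=c(\tau)\ge k_*$ be smooth. Then, for $\tau_1<\tau_2$,
\begin{equation}\label{dH}
\Big[H_{c}(v)\Big]_{\tau_1}^{\tau_2}\le\int_{\tau_1}^{\tau_2}\!\!\int_c^\infty\chi_c(k)\left(-\frac{c'}{c}\,k-G_v(k)+E_{v,c}(k)\right)d\mu_v(k)\,d\tau.
\end{equation}
\end{cor}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$, $\zeta=1$ on $[2,\infty)$, and $0\le\zeta'\le2$. Apply Lemma \ref{chain}(i) to
\[
\Psi_j(k,\tau)=\int_{-\infty}^{k/c(\tau)-1}e^{-s}\,\zeta(js)\,\zeta(j-s)\,ds.
\]
The function $\psi_j=\partial_k\Psi_j$ satisfies \eqref{psi}, and $\partial_\tau\Psi_j=-\psi_j\,k\,c'/c$. We use Theorem \ref{prod}, and let $j\to\infty$ by dominated convergence.
\end{proof}

\section{Convergence results}\label{conv}

Throughout this section $u$ is an energy solution with initial measure $u_0$, and $v$ is its rescaled version. We use \eqref{dH} twice. The bound \eqref{gain2} brings the level $c$ from infinity down to a fixed value, and \eqref{gain1} then brings it close to $k_*$.

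\begin{lem}\label{high}
There is a level $\bar c>k_*$, depending only on $d,\alpha,m,P$, such that for every $\tau_0\in\R$
\[
H_{\bar c}(v(\tau_0))\le u_0\big(\{|x|\ge e^{\tau_0}/2\}\big).
\]
\end{lem}

\begin{proof}
There is a constant $C_1\ge k_*^\theta$ such that $G_v(k)-E_{v,c}(k)\ge2k(1-C_1c^{-\theta})$ whenever $k\ge c\ge k_*$. Define
\[
c(\tau)=\left(C_1+e^{2\theta(\tau_0-\tau)}\right)^{1/\theta},\qquad \bar c=(C_1+1)^{1/\theta}.
\]
Then $-c'/c=2(1-C_1c^{-\theta})$, so the right-hand side of \eqref{dH} is nonpositive. For $\tau<\tau_0$ this gives
\[
H_{\bar c}(v(\tau_0))\le\int\big(v(\tau)-\omega_{c(\tau)}\big)_+\,dx\le\int_{|x|^2>c(\tau)-P}v(\tau)\,dx.
\]
When $\tau_0-\tau$ is large, $c(\tau)-P\ge e^{2(\tau_0-\tau)}/4$. The last integral is then at most the mass of $u(t)$ in the closed set $\{|x|\ge e^{\tau_0}/2\}$, where $R(t)=e^\tau$. We let $t\to0$ and use the weak convergence to $u_0$.
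\end{proof}

Fix $\gamma_0>0$ such that $G_f(k)\ge\gamma_0D_c(f)$ for $k_*\le c\le k\le\bar c+1$ and all $f$.

\begin{lem}\label{low}
Let $\eps>0$, and let $c:[\tau_1,\tau_2]\to[k_*,\bar c]$ be smooth and nonincreasing, with
\begin{equation}\label{speed}
-c'(\tau)\le\gamma_0\,D_{c(\tau)}(v(\tau))-\eps.
\end{equation}
Then, for a constant $C_\eps$ which depends only on $\eps,d,\alpha,m,P$,
\[
H_{c(\tau_2)}(v(\tau_2))\le e^{C_\eps(\tau_2-\tau_1)}H_{c(\tau_1)}(v(\tau_1)).
\]
\end{lem}

\begin{proof}
By \eqref{speed}, $|c'|\le C$. Hence the integrand in \eqref{dH}, including the factor $\chi_c$, is at most $C$. For $c<k\le c+\rho$, with $\rho\le1$, the expression in parentheses is at most
\[
-\eps+C\rho+C\big(\rho+\mu_v(c,\infty)\big)^\theta.
\]
Choose $\rho$ so that $C\rho+C(2\rho)^\theta\le\eps$.

At the times when $\mu_v(c,\infty)\le\rho$, the levels $k\le c+\rho$ give a nonpositive contribution. By \eqref{cheb}, the other levels give at most $CH_c(v)/\rho$. At the remaining times, the whole inner integral is at most $C\mu_v(c,\infty)\le C\mu_v(c,\infty)^2/\rho$. By \eqref{CK}, this is again bounded by $CH_c(v)/\rho$. Gronwall's lemma gives the result.
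\end{proof}

Conservation of mass provides a lower bound for $D_c$. If $f$ is a probability density and $k_*\le c\le\bar c$, then
\begin{equation}\label{massgap}
\int(\omega_c-f)_+\,dx\ge\int\omega_c\,dx-1\ge\gamma(c-k_*).
\end{equation}
On the set $\{f<\omega_c\}$ we have $\omega_c^n-f^n\ge\gamma(\omega_c-f)$ if $n\le1$, and $\omega_c^n-f^n\ge(\omega_c-f)^n$ if $n>1$. With H\"older's inequality in the second case, we get
\begin{equation}\label{Dlow}
D_c(f)\ge\gamma\,(c-k_*)^{\max\{n,1\}}.
\end{equation}
We can now prove the main result.

\begin{thm}\label{main}
Let $d\ge1$, $0<\alpha<2$, and let $m$ satisfy \eqref{hyp}. Every energy solution of \eqref{eq} satisfies
\[
\lim_{t\to\infty}t^{d\lambda(1-1/q)}\,\|u(t)-U(t)\|_{L^q}=0,\qquad 1\le q<\infty.
\]
\end{thm}

\begin{proof}
Fix $0<\delta<\bar c-k_*$. By \eqref{Dlow}, condition \eqref{speed} holds, for some $\eps=\eps(\delta)>0$, if $c$ decreases from $\bar c$ to $k_*+\delta$ at a sufficiently small constant speed. This takes a time $T_\delta$ which does not depend on the starting time. Lemmas \ref{high} and \ref{low} give
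\[
H_{k_*+\delta}\big(v(\tau+T_\delta)\big)\le e^{C_\eps T_\delta}\,u_0\big(\{|x|\ge e^\tau/2\}\big),
\]
and the right-hand side tends to zero as $\tau\to\infty$. By \eqref{CK},
\[
\limsup_{\tau\to\infty}\|v(\tau)-\omega_{k_*}\|_{L^1}\le C\delta.
\]
Since $\delta$ is arbitrary, the case $q=1$ follows. The other cases follow by interpolation with the uniform bound on $v$.
\end{proof}

We turn to the rate. By \eqref{Dlow}, Lemma \ref{low} applies to any constant level $c\in(k_*,\bar c]$. It yields a comparison principle with the Barenblatt profiles:
\begin{equation}\label{comp}
v(\tau_0)\le\omega_c\quad\Longrightarrow\quad v(\tau)\le\omega_c\quad\text{for all }\tau\ge\tau_0.
\end{equation}
To make $c-k_*$ decay exponentially in $\tau$, we need \eqref{Dlow} with exponent one. For $n>1$ this fails for general densities, because the missing mass $\omega_c-f$ may sit in a thin layer at the boundary of the support. The next lemma shows that it does hold along solutions.

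\begin{lem}\label{gap}
If $k_*<c\le\bar c$ and $v(\tau_0)\le\omega_c$, then $D_c(v(\tau))\ge\gamma(c-k_*)$ for all $\tau\ge\tau_0+1$.
\end{lem}

\begin{proof}
In view of \eqref{Dlow} we may assume $n>1$, that is $b<a$. Set
\[
g=\omega_c^n-v^n,\qquad \tilde g=\omega_c^m-v^m,\qquad D(\tau)=D_c(v(\tau)).
\]
By \eqref{comp}, $0\le\tilde g\le Cg$ and $D=\int g\,dx$ for $\tau\ge\tau_0$. Both functions vanish outside the ball $B=\{|x|^2<c\}$. Retaining in the Gagliardo integral only the pairs with one point outside $B$, we obtain
\begin{equation}\label{hardy}
\int_Bg^2\,p_c^{-\alpha}\,dx\le C\|g\|_a^2.
\end{equation}

By \eqref{getoor}, $(-\Delta)^a\omega_c^n=d\kappa$ in $B$. Since $C_c^\infty(B)$ is dense among the functions of $H^a$ which vanish outside $B$, Lemma \ref{chain}(ii) can be written as
\begin{equation}\label{power}
\frac d{d\tau}\int v^q\,dx=\frac{q-1}\kappa\,\langle v^q,g\rangle_a,\qquad q\ge n.
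\end{equation}
For $q=n$ this reads $D'+(n-1)\,d\,D=(n-1)\kappa^{-1}\|g\|_a^2$. Hence $e^{(n-1)d\tau}D$ is nondecreasing, and for $\tau\ge\tau_0+1$
\begin{equation}\label{back}
\int_{\tau-1}^\tau\big(D+\|g\|_a^2\big)\,d\tau'\le C\,D(\tau).
\end{equation}
For $q=m$, identity \eqref{power} reads
\begin{equation}\label{qm}
\frac\kappa n\,\frac d{d\tau}\int\tilde g\,dx=-\langle\omega_c^m,g\rangle_a+\langle\tilde g,g\rangle_a.
\end{equation}

Consider the first term. We have $\omega_c^m=p_c^{a+b}$, and by formula \eqref{dyda} of the Appendix
\[
\gamma\,p_c^{b-a}-C\le-(-\Delta)^a\omega_c^m\le C\,p_c^{b-a}\qquad\text{in }B.
\]
Together with \eqref{hardy} and the density of $C_c^\infty(B)$, this shows that $\langle\omega_c^m,g\rangle_a=\int_Bg\,(-\Delta)^a\omega_c^m\,dx$. Moreover $g\ge\omega_c^{n-1}(\omega_c-v)=p_c^{a-b}(\omega_c-v)$. Therefore, by \eqref{massgap},
\begin{equation}\label{first}
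-\langle\omega_c^m,g\rangle_a\ge\gamma(c-k_*)-CD.
\end{equation}

For the second term, write $\beta=\omega_c^n$ and $\tilde g=Z(\beta,g)$, where
\[
Z(\beta,g)=\beta^{m/n}-(\beta-g)^{m/n},\qquad 0\le g\le\beta\le C.
\]
Since $1<m/n<2$, we have $0\le\partial_gZ\le C$, $0\le Z\le Cg$, and $0\le\partial_\beta Z\le Cg/\beta$. If $\beta(x)\ge\beta(y)$, we pass through the intermediate value $Z(\beta(x),g(y))$ and find
\[
|\tilde g(x)-\tilde g(y)|\le C|g(x)-g(y)|+Cg(y)\min\left\{1,\frac{|x-y|}{p_c(y)}\right\}.
\]
Inserting this in the Gagliardo integral, and using \eqref{hardy}, we get $\|\tilde g\|_a\le C\|g\|_a$.

We now integrate \eqref{qm} over $(\tau-1,\tau)$. By \eqref{first} and \eqref{back},
\[
\gamma(c-k_*)\le C\int\tilde g(\tau)\,dx+C\int_{\tau-1}^\tau\big(D+\|g\|_a^2\big)\,d\tau'\le C\,D(\tau).\qedhere
\]
\end{proof}

\begin{thm}\label{rate}
Let $m$ satisfy \eqref{hyp}, and let $u$ be an energy solution whose initial measure is supported in $\{|x|\le\rho_0\}$, with $\rho_0>0$. There are positive constants $C$ and $\nu$, depending only on $d,\alpha,m,P$, such that whenever $R=R(t)\ge3\rho_0$
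\[
u(x,t)\le R^{-d}\left(k_*+C\Big(\frac{\rho_0}R\Big)^\nu-\frac{|x|^2}{R^2}\right)_+^b,
\qquad
\|u(t)-U(t)\|_{L^1}\le C\Big(\frac{\rho_0}R\Big)^\nu.
\]
\end{thm}

\begin{proof}
Suppose that $v(\tau_0)\le\omega_{c_0}$, with $c_0=k_*+\delta\le\bar c$ and $\delta>0$. For a small $\sigma\in(0,1)$, let $c(\tau)$ decrease linearly from $c_0$ to $c_0-\sigma\delta$ on the interval $[\tau_0+1,\tau_0+2]$. The function $c\mapsto D_c(f)$ is Lipschitz on $[k_*,\bar c]$, uniformly in $f$. On this interval, Lemma \ref{gap} thus gives
\[
D_{c(\tau)}(v(\tau))\ge(\gamma-C\sigma)\delta.
\]
Fix $\sigma$ so that $\sigma<\gamma_0(\gamma-C\sigma)$. Then \eqref{speed} holds for some $\eps>0$. By \eqref{comp} the entropy vanishes at time $\tau_0+1$, and by Lemma \ref{low} it vanishes at time $\tau_0+2$. In other words,
\[
v(\tau_0+2)\le\omega_{k_*+(1-\sigma)\delta}.
\]

By Lemma \ref{high}, $v\le\omega_{\bar c}$ at time $\log(3\rho_0)$. We iterate from this time, and use \eqref{comp} at intermediate times. This proves the pointwise bound with $\nu=-\frac12\log(1-\sigma)$. The bound in $L^1$ follows from \eqref{CK}.
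\end{proof}

The pointwise bound confines the support of $u(t)$ to a ball whose radius is asymptotic to that of the support of $U(t)$. Since the constants do not depend on $\rho_0$, we also obtain a uniqueness result.

\begin{cor}\label{uniq}
Let $m$ satisfy \eqref{hyp}. The Barenblatt solution $U$ is the only energy solution with $u_0=\delta_0$. Moreover, $\omega_{k_*}$ is the only bounded probability density $f$, with $f^{m-1}\in H^{\alpha/2}_{loc}$, which is a stationary solution of \eqref{FP}. In particular, it is the only such density whose relative fractional Fisher information $\int|\mD f^{m-1}+x|^2f\,dx$ vanishes.
\end{cor}

\begin{proof}
The first assertion follows by letting $\rho_0\to0$ in Theorem \ref{rate}. If $f$ is stationary, then $R(t)^{-d}f(x/R(t))$ is an energy solution with initial measure $\delta_0$, and so $f=\omega_{k_*}$. If the Fisher information vanishes, the flux in \eqref{FP} is zero and $f$ is stationary.
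\end{proof}

\section{Conclusions}

Like the stable laws, the Barenblatt profiles of \eqref{eq} are singled out by a linear fractional score. Pairing this score with the classical one gives an entropy method which needs neither a gradient flow structure nor a comparison principle between general solutions. In the range \eqref{hyp} it determines the large-time behavior of all energy solutions and identifies the source-type solution.

Two questions are not answered here. The first concerns the exponents $1<m\le3/2$. For $m<3/2$ the kernel \eqref{ker} changes sign inside the support of the profile, and a different argument is needed. The second concerns the rate. We obtain one only for compactly supported data, and we do not claim that our exponent $\nu$ is optimal. The translates of $U$ show that it cannot exceed one.

\section{Appendix}

\subsection{\it Fractional gradients}

The operator $\nabla^{\alpha-1}$ is the Fourier multiplier with symbol $i\eta|\eta|^{\alpha-2}$. It satisfies $\nabla\cdot\nabla^{\alpha-1}=-(-\Delta)^a$, and has the integral form \eqref{sing}. Let $\bar n=\min\{n,1\}$. By \eqref{hyp}, $d\bar n+\alpha>1$, and H\"older's inequality gives
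\begin{equation}\label{tail}
\int_{|x-y|>\rho}|f(y)|^{\bar n}\,|x-y|^{1-d-\alpha}\,dy\le C\rho^{1-\alpha-d\bar n}\,\|f\|_{L^1}^{\bar n}.
\end{equation}
For uniformly bounded densities we have $|f_1^n-f_2^n|\le C|f_1-f_2|^{\bar n}$, and in particular $f^n\le Cf^{\bar n}$.

Let $f\in L^1\cap L^\infty$ with $w=f^n\in H^a_{loc}$, and let $\phi$ be a cut-off equal to one near a given ball. By \eqref{tail}, $\mD((1-\phi)w)$ is smooth in the ball. The low-frequency part of $\mD(\phi w)$ is smooth, because the symbol is locally integrable. Its high-frequency part lies in $H^{a-(\alpha-1)}=H^{1-a}$. Hence $\mD w\in H^{1-a}_{loc}$.

The same bounds apply to differences. Thus $\mD f_j^n\to\mD f^n$ in $H^{1-a}_{loc}$ whenever the $f_j$ are uniformly bounded, $f_j\to f$ in $L^1$, and $f_j^n\to f^n$ in $H^a_{loc}$.

We also use Dyda's formula \cite[Theorem 1]{Dyd}: for $|x|<1$,
\begin{equation}\label{dyda}
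(-\Delta)^a(1-|x|^2)_+^{a+b}=\frac{4^a\,\Gamma(a+b+1)\Gamma(\frac d2+a)}{\Gamma(b+1)\Gamma(\frac d2)}\;{}_2F_1\!\left(\tfrac d2+a,-b;\tfrac d2;|x|^2\right).
\end{equation}
If $0<b<a$, the hypergeometric function is asymptotic, as $|x|\to1$, to
\[
\frac{\Gamma(\frac d2)\Gamma(a-b)}{\Gamma(\frac d2+a)\Gamma(-b)}\,(1-|x|^2)^{b-a}.
\]
The coefficient is negative, since $\Gamma(-b)<0$. By scaling, this gives the two-sided bound used in Lemma \ref{gap}.

\subsection{\it The chain rule}

We prove Lemma \ref{chain} by a commutator argument in the manner of \cite{DL,CET}. In this subsection and the next, constants may also depend on the test functions.

Let $\Theta(z,x,\tau)$ be smooth, compactly supported in $x$, and proportional to $z$ for $0\le z\le z_0$, where $z_0>0$. Put $Q=z\Theta_z-\Theta$, $w=v^n$ and $S=\mD w+x$. We claim that
\begin{equation}\label{renorm}
\left[\int\Theta\,dx\right]_{\tau_1}^{\tau_2}=\int_{\tau_1}^{\tau_2}\left(\int(\Theta_\tau-\nabla_x\Theta\cdot S)\,dx-\big\langle\nabla[Q(v)],S\big\rangle\right)d\tau,
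\end{equation}
where all functions are evaluated at $z=v(x,\tau)$.

Denote by a subscript $\eps$ the mollification in $x$, and let $\osc g(x)$ be the quadratic mean of $|g(y)-g(x)|$ over $|y-x|<\eps$. Then
\[
\partial_\tau v_\eps=\nabla\cdot(v_\eps S_\eps+r_\eps),\qquad r_\eps=(vS)_\eps-v_\eps S_\eps,
\]
and, since $v$ is bounded,
\[
|r_\eps|+\eps|\nabla S_\eps|\le C\osc S,\qquad |v_\eps-v|+\eps|\nabla v_\eps|\le C\osc v.
\]
Multiply the equation by $\Theta_z(v_\eps)$, and use $v_\eps\nabla[\Theta_z(v_\eps)]=\nabla[Q(v_\eps)]+\nabla_x\Theta(v_\eps)$. For each $\tau$, $v_\eps(\tau)\to v(\tau)$ in $L^1$. Moreover $S_\eps\to S$ in $L^2(\tau_1,\tau_2;H^{1-a}_{loc})$, and $r_\eps\to0$ in $L^2_{loc}$. Hence \eqref{renorm} follows once we show that
\begin{equation}\label{errors}
\Theta_{zz}(v_\eps)\,\nabla v_\eps\cdot r_\eps\qquad\text{and}\qquad\big(Q(v_\eps)-Q(v)\big)\,\nabla\cdot S_\eps
\end{equation}
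tend to zero in $L^1$ of space and time.

Both terms vanish unless $\max\{v,v_\eps\}\ge z_0$. At such a point $\osc v\le C\osc w$. Indeed, if $v(x)\ge z_0/2$, then $|v(y)-v(x)|\le C|w(y)-w(x)|$ for all $y$. If instead $v(x)<z_0/2$, then $|v_\eps(x)-v(x)|\ge z_0/2$. By the uniform continuity of $w\mapsto w^{1/n}$ on bounded sets, $\osc w$ is then bounded below, while $\osc v$ is bounded above.

Thus both terms in \eqref{errors} are bounded by $C\eps^{-1}\osc w\,\osc S$. By Plancherel's theorem and dominated convergence, the local space-time $L^2$ norms of $\osc w$ and $\osc S$ are $o(\eps^a)$ and $o(\eps^{1-a})$ respectively. This proves \eqref{renorm}.

Next let $\Theta=\int_0^z\Phi(s^\ell,x,\tau)\,ds$, where $\Phi$ is smooth and compactly supported in $x$, $\ell>0$, and $\ell\ge n-1$. Replace $s^\ell$ by $\int_0^s\zeta(j\sigma)\,\ell\sigma^{\ell-1}d\sigma$, with $\zeta$ as in Corollary \ref{flow}. Identity \eqref{renorm} applies to the resulting functions $\Theta_j$. For bounded $z$,
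\[
|\partial_zQ_j|\le Cz^\ell\le Cz^{n-1}.
\]
Hence $Q_j$ is Lipschitz in $(z^n,x)$ uniformly in $j$, and $Q_j(v)\to Q(v)$ weakly in $L^2(\tau_1,\tau_2;H^a)$. The functions $\Theta_j$, $\partial_\tau\Theta_j$ and $\nabla_x\Theta_j$ converge uniformly for bounded $z$. Therefore \eqref{renorm} holds for $\Theta$.

Part (i) of Lemma \ref{chain} is the case $\ell=1/b=n/a$ and $\Phi(s,x,\tau)=\Psi(s+|x|^2,\tau)-\Psi(\infty,\tau)$, combined with the conservation of mass. Part (ii) is the case $\ell=q-1$ and $\Phi=qs\,\phi(x)$, where $\phi$ is a cut-off equal to one near the support of $v$.

\subsection{\it The solutions of Biler, Imbert and Karch}

Assume $m>1+(1-\alpha)/d$ if $\alpha\le1$, and $m>3-2/\alpha$ if $\alpha>1$. The existence theorem of \cite[Section 2]{BIK} provides, for a nonnegative $u_0\in L^1$, a nonnegative weak solution which conserves mass and satisfies the first condition in \eqref{class}, with a constant depending only on $d,\alpha,m$. We check the second condition when $u_0$ is bounded.

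The solution is a limit, as $\delta,\eps\to0$, of solutions of
\[
\partial_tu=\delta\Delta u+\nabla\cdot(u\nabla^{\alpha-1}W),\qquad W=W(u).
\]
Here $W(z)=(z^2+\eps^2)^{n/2}-\eps^n$ if $m<3$, and $W(z)=z^n$ otherwise. The approximate solutions have bounded mass, and $0\le u\le M$ with $M$ independent of $\delta$ and $\eps$. Let
\[
\Lambda(z)=z\int_M^zW(s)s^{-2}\,ds.
\]
Then $z\Lambda'-\Lambda=W$, $\Lambda''\ge0$, and $|\Lambda|\le W(M)$ on $[0,M]$. Testing the equation with $\Lambda'(u)\phi^2$, where $\phi\in C_c^\infty(\R^d)$, gives
\[
\frac d{dt}\int\Lambda(u)\phi^2\,dx+\langle W,\phi^2W\rangle_a\le\delta\int\Lambda(u)\Delta\phi^2\,dx-2\int\Lambda(u)\,\nabla\phi\cdot\phi\,\nabla^{\alpha-1}W\,dx.
\]
The Gagliardo form of the scalar product shows that $\langle W,\phi^2W\rangle_a\ge\|\phi W\|_a^2-C$. Since $W\le Cu^{\bar n}$, formulas \eqref{sing} and \eqref{tail} show that $\phi\nabla^{\alpha-1}W-\nabla^{\alpha-1}(\phi W)$ is uniformly bounded. As $\alpha-1<a$, the right-hand side is at most $C(1+\|\phi W\|_a)$. Consequently
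\[
\int_0^T\|\phi W\|_a^2\,dt\le C(1+T),
\]
uniformly in $\delta$ and $\eps$. This bound passes to the limit by lower semicontinuity. The flux of the limit is then locally square integrable up to $t=0$. Together with the conservation of mass, this gives weak continuity on $[0,\infty)$.

These solutions are therefore energy solutions. For them, the constants in Theorem \ref{rate} depend only on $d$, $\alpha$ and $m$.

\end{document}
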